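\documentclass[10pt]{amsart}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\def\cFrac#1#2{%
  \begin{array}{@{}c@{}}\multicolumn{1}{c|}{#1}\\%
  \hline\multicolumn{1}{|c}{#2}\end{array}\;}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}

\title[Hankel determinants of the shifted Euler numbers]
{Hankel continued fractions and Hankel determinants of the Euler numbers with an arbitrary shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han evaluated the Hankel determinants of the Euler numbers $(E_r,E_{r+1},\ldots)$ for $r=0,1,2$. For $r=0$ and $r=2$ every fourth determinant is zero, so that the Jacobi continued fraction must be replaced by a Hankel continued fraction. We treat all shifts $r$. We prove that $0$ and $2$ are the only shifts with infinitely many zero determinants. For any other shift, the Hankel continued fraction is of Jacobi type after $O(r^{28/9})$ steps. We also give an exact formula for the determinants, and their asymptotic value and eventual sign for every shift. We conjecture that there is no zero at all when $r\geq3$. This holds for odd $r$ and for $r=4,6$, and remains open for the other shifts.
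\end{abstract}

\maketitle

\section{Introduction}
The {\it Euler numbers} $1,1,1,2,5,16,61,272,1385,\ldots$ are the coefficients $E_n$ in
\begin{equation*}
\tan(x)+\sec(x)=\sum_{n\geq0}E_n\frac{x^n}{n!}.
\end{equation*}
By Andr\'e's theorem \cite{Andre}, $E_n$ is the number of alternating permutations of $n$ letters. For each {\it shift} $r\geq0$ we consider the series and the Hankel determinants
\begin{equation*}
F_r(x)=\sum_{n\geq0}E_{n+r}x^n,\qquad
H_n^{(r)}=\det(E_{r+a+b})_{0\leq a,b\leq n-1},\qquad H_0^{(r)}=1.
\end{equation*}
The table of these determinants begins as follows.
\begin{equation*}
\begin{array}{c|ccccc}
n&0&1&2&3&4\\ \hline
r=0&1&1&0&-1&-9\\
r=1&1&1&1&3&54\\
r=2&1&1&1&0&-324\\
r=3&1&2&7&126&24624\\
r=4&1&5&49&1908&-154224
\end{array}
\end{equation*}
Han \cite[Theorem 1.2, (H7), (H10)]{Han2020} determined the first three rows. With
\begin{equation*}
\Omega_n=2^{n/2}\prod_{j=0}^{n-1}\frac{j!^2}{2^j},\qquad
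K_n=\prod_{j=0}^{n-1}\frac{j!\,(j+1)!}{2^j},
\end{equation*}
his formulas can be written
\begin{equation}\label{eq:Han}
H_n^{(0)}=\Omega_n\cos\frac{n\pi}4,\qquad H_n^{(1)}=K_n,\qquad
H_n^{(2)}=\Omega_{n+1}\sin\frac{(n+1)\pi}4 .
\end{equation}
Because of the zeros in \eqref{eq:Han}, the series $F_0$ and $F_2$ have no Jacobi continued fraction ($J$-fraction). Han expanded them as Hankel continued fractions ($H$-fractions)
\begin{equation}\label{eq:Hfrac}
\cFrac{v_0x^{k_0}}{1+u_1(x)x}-\cFrac{v_1x^{k_0+k_1+2}}{1+u_2(x)x}
-\cFrac{v_2x^{k_1+k_2+2}}{1+u_3(x)x}-\cdots
\end{equation}
in which every third exponent $k_j$ equals $1$. The $J$-fraction is the case where all $k_j$ are $0$; see Section \ref{sec:def}. The first two theorems below show that this behavior singles out $F_0$ and $F_2$ among all the $F_r$. The letter $C$ denotes an absolute constant.

\begin{Theorem}\label{th:frac}
For every $r\geq0$, the exponents $k_j$ in the $H$-fraction of $F_r(x)$ are $0$ or $1$. Infinitely many of them equal $1$ if and only if $r=0$ or $r=2$. For every other $r$ we have $k_j=0$ as soon as $j\geq Cr^{28/9}$. If $r$ is odd, or $r=4$, or $r=6$, then $F_r(x)$ has a $J$-fraction.
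\end{Theorem}

\begin{Theorem}\label{th:zeros}
Let $r\geq3$. Then $H_n^{(r)}\neq0$ in each of the following cases:
\begin{itemize}
\item[(i)] $r$ is odd;
\item[(ii)] $n\leq2\lfloor r/3\rfloor+2$;
\item[(iii)] $n\geq Cr^{28/9}$;
\item[(iv)] $r=4$ or $r=6$.
\end{itemize}
\end{Theorem}

The third theorem extends \eqref{eq:Han} to all shifts in asymptotic form. Put
\begin{equation*}
c_s=\prod_{j=1}^{s-1}\frac1{(2j-1)!!^2},\qquad\text{so that } c_0=c_1=c_2=1,\quad c_3=\tfrac19 .
\end{equation*}

\begin{Theorem}\label{th:asym}
For each fixed $s\geq0$, as $n\to\infty$,
\begin{align}
H_n^{(2s)}&=c_s\,\Omega_{n+s}(\log n)^{s(s-1)}
\cos\Bigl(\frac{(n-s)\pi}4+\frac{s(s-1)}{2n\log n}\Bigr)
\Bigl(1+O\Bigl(\frac1{\log n}\Bigr)\Bigr),\label{eq:even}\\
H_n^{(2s+1)}&=\sqrt{c_sc_{s+1}}\,K_{n+s}(\log n)^{s^2}
\Bigl(1+O\Bigl(\frac1{\log n}\Bigr)\Bigr).\label{eq:odd}
\end{align}
In particular, for $s\geq2$ and large $n$, the determinant $H_n^{(2s)}$ is positive if $n-s\equiv-2,-1,0,1\pmod 8$ and negative otherwise.
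\end{Theorem}

An exact formula for $H_n^{(r)}$ is given in Section \ref{sec:exact}. Section \ref{sec:cong} contains congruences which relate different rows of the table. From them we deduce Theorems \ref{th:frac} and \ref{th:zeros} in Section \ref{sec:proofs}. Theorem \ref{th:asym} is proved in Section \ref{sec:asym}, and Section \ref{sec:conj} states what is left open. We end this introduction with three remarks.

\smallskip
{\it Remark 1}. The error in \eqref{eq:even} is relative, also in the class $n\equiv s+2\pmod4$, where the cosine tends to $0$. The small phase vanishes exactly for $s=0$ and $s=1$. This accounts for the zeros in \eqref{eq:Han}, and gives a second proof that the other rows have only finitely many.

\smallskip
{\it Remark 2}. The closest work after \cite{Han2020} is that of Han and Yang \cite{HanYang}. They express the determinants of a series with shifts $-1,1,2$ through its $H$-fraction, and obtain a new proof of the first formula in \eqref{eq:Han}. Applied to the fractions of \cite{Han2020}, such formulas reach the shifts $r\leq4$; for $J$-fractions see \cite[Theorem 29]{Kratt}. Dilcher and Jiu \cite{DJ} study shifts of other sequences built from Bernoulli and Euler numbers, and Han \cite{HanDil} evaluates dilated determinants. We know of no earlier result on the zeros or the asymptotics of $H_n^{(r)}$ for general $r$, apart from Theorem \ref{th:zeros}(i). That case is an immediate consequence of the known fact that $(E_{n+1})$ is a moment sequence \cite{Sokal}.

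\smallskip
{\it Remark 3}. The exact formula is a direct application of Christoffel's identity; the main results are Theorem \ref{th:zeros}(iii) and Theorem \ref{th:asym}. The functional used in Section \ref{sec:cong} is integration against Koblitz's $p$-adic measure \cite{Koblitz}, and the basis chosen there follows the idea of Bhargava's $p$-orderings \cite{Bhargava}. Section \ref{sec:asym} starts from the classical Darboux expansion of the Meixner--Pollaczek polynomials.

\section{Basic facts on continued fractions and determinants}\label{sec:def}

In an $H$-fraction \eqref{eq:Hfrac} the $v_j$ are nonzero constants, the $k_j$ are nonnegative integers, and $u_j(x)$ is a polynomial of degree at most $k_{j-1}$. We need the following result; see \cite{Han2016} and \cite[Theorem 2.2]{Han2020}.

\begin{Theorem}\label{th:H}
Every power series has a unique $H$-fraction. Its nonzero Hankel determinants are exactly those of the orders $n_j=k_0+\cdots+k_{j-1}+j$, $j\geq0$.
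\end{Theorem}

We also use the Desnanot--Jacobi identity
\begin{equation}\label{eq:DJ}
\bigl(H_n^{(r+1)}\bigr)^2=H_n^{(r)}H_n^{(r+2)}-H_{n+1}^{(r)}H_{n-1}^{(r+2)}\qquad(n\geq1),
\end{equation}
and the known $J$-fraction (see \cite[(F7)]{Han2020} and \cite{Sokal})
\begin{equation*}
F_1(x)=\cFrac{1}{1-x}-\cFrac{\binom22x^2}{1-2x}-\cFrac{\binom32x^2}{1-3x}-\cFrac{\binom42x^2}{1-4x}-\cdots
\end{equation*}
Define a linear functional by $\cL(z^j)=E_{j+1}$. The last expansion says that the monic polynomials given by $P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{eq:P}
P_{n+1}(z)=(z-n-1)P_n(z)-\binom{n+1}2P_{n-1}(z)
\end{equation}
are orthogonal for $\cL$, with $\cL(P_n^2)=n!\,(n+1)!/2^n$. Thus $\cL(f^2)>0$ for each real polynomial $f\neq0$. Replacing $f$ by $z^sf$, we see that the matrix $(E_{2s+1+a+b})$ is positive definite. Hence
\begin{equation}\label{eq:pos}
H_n^{(2s+1)}>0\qquad(n,s\geq0).
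\end{equation}

For power series $f_1,\ldots,f_m$ in $z$, write
\begin{equation*}
W(f_1,\ldots,f_m)=\det\bigl([z^{j-1}]f_l\bigr)_{1\leq l,j\leq m}.
\end{equation*}
This determinant does not change when all the $f_l$ are multiplied by one series with constant term $1$. The next lemma is the confluent form of Christoffel's identity \cite[\S2.5]{Szego}.

\begin{Lemma}\label{lem:Chr}
For $m\geq1$ we have $H_n^{(m+1)}=(-1)^{mn}K_n\,W(P_n,\ldots,P_{n+m-1})$.
\end{Lemma}
\begin{proof}
Write $z^a=\sum_bM_{a,b}P_b$ for $0\leq a<n+m$. The matrix $M$ is unitriangular, and its inverse is $([z^b]P_a)$. By orthogonality,
$$H_n^{(m+1)}=\det\bigl(\cL(z^{m+a}P_b)\bigr)_{0\leq a,b<n}=K_n\det(M_{m+a,b})_{0\leq a,b<n}.$$
Now apply Jacobi's theorem on the minors of an inverse matrix.
\end{proof}

\section{Exact formulas for the shifted determinants}\label{sec:exact}

Put $\sigma_a=\sin(a\pi/4)$. Define multiple harmonic sums by $S_0(N)=\sigma_N$ and
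\begin{equation*}
S_j(N)=\sum_{0<a_1<\cdots<a_j<N}
\frac{\sigma_{a_1}\sigma_{a_2-a_1}\cdots\sigma_{a_j-a_{j-1}}\sigma_{N-a_j}}{a_1a_2\cdots a_j}.
\end{equation*}

\begin{Theorem}\label{th:exact}
For all $r\geq2$ and $n\geq0$,
\begin{equation*}
H_n^{(r)}=2^{(r-1)(r-2n)/4}\,K_n\Bigl(\prod_{j=n}^{n+r-2}j!\Bigr)
\det\bigl(S_j(n+1+l)\bigr)_{0\leq l,j\leq r-2}.
\end{equation*}
\end{Theorem}
\begin{proof}
Define polynomials $U_N(z)$ by $U_0=0$, $U_1=1/\sqrt2$ and
\begin{equation}\label{eq:U}
U_{N+1}+U_{N-1}=\sqrt2\Bigl(1-\frac zN\Bigr)U_N\qquad(N\geq1).
\end{equation}
Comparison with \eqref{eq:P} gives $P_n=(-1)^nn!\,2^{(1-n)/2}U_{n+1}$. By Lemma \ref{lem:Chr},
\begin{equation}\label{eq:HU}
H_n^{(m+1)}=(-1)^{\binom m2}K_n\Bigl(\prod_{j=n}^{n+m-1}j!\,2^{(1-j)/2}\Bigr)W(U_{n+1},\ldots,U_{n+m}).
\end{equation}
Since $\sigma_{a+1}+\sigma_{a-1}=\sqrt2\,\sigma_a$, variation of constants in \eqref{eq:U} yields
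$$U_N=\sigma_N-2z\sum_{0<a<N}\frac{\sigma_{N-a}}a\,U_a .$$
By iteration, $[z^j]U_N=(-2)^jS_j(N)$. Insert this in \eqref{eq:HU}, with $m=r-1$.
\end{proof}

For even shifts there is a more convenient form. Let $V_N=(U_{N+1}-U_{N-1})/\sqrt2$, and for two series $f,g$ put
$$W_k(f,g)=W(f,\,g,\,zf,\,zg,\ldots,z^{k-1}f,\,z^{k-1}g,\,z^kf).$$

\begin{Theorem}\label{th:centered}
Let $s\geq1$ and $N=n+s$. Then $H_n^{(2s)}=\Omega_N\,W_{s-1}(U_N,V_N)$.
\end{Theorem}
\begin{proof}
Let $k=s-1$. For $m=2k+1$, formula \eqref{eq:HU} involves $U_{N-k},\ldots,U_{N+k}$. Reordering these as $U_N,U_{N-1},U_{N+1},\ldots,U_{N-k},U_{N+k}$ produces a sign $(-1)^k$, which cancels $(-1)^{\binom m2}$. We have $\sqrt2\,U_{N\pm1}=(1-z/N)U_N\pm V_N$. By \eqref{eq:U} and induction on $j$,
$$U_{N\pm j}\equiv\frac{(-\sqrt2\,z)^{j-1}}{\sqrt2\,\prod_{a=1}^{j-1}(N\pm a)}\Bigl(\pm V_N-\frac zNU_N\Bigr)\qquad(1\leq j\leq k)$$
modulo the span of the $z^aU_N$ with $a<j$ and the $z^aV_N$ with $a<j-1$. So the passage from $(z^{j-1}V_N,z^jU_N)$ to $(U_{N-j},U_{N+j})$ has determinant $2^{j-1}(N-j)!/(N+j-1)!$. Therefore $H_n^{(2s)}$ is $W_k(U_N,V_N)$ times
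$$K_n\prod_{j=n}^{n+2k}j!\,2^{(1-j)/2}\ \prod_{j=1}^k\frac{2^{j-1}(N-j)!}{(N+j-1)!}.$$
The factorials combine to $\prod_{j<N}j!^2$. The exponent of $2$ is
$$-\binom n2+\frac{(2k+1)(2-N)}2+\binom k2=\frac N2-\binom N2.$$
Hence this factor is $\Omega_N$.
\end{proof}

We work out the first even shift beyond \eqref{eq:Han}. Let
$$g_M=\sum_{a=1}^M\frac{1-\cos(a\pi/2)}a,\qquad G_M=\sum_{a=1}^M\sin\frac{a\pi}2\,\bigl(g_a^2-g_{a-1}^2\bigr).$$

\begin{Corollary}\label{cor:4}
We have $H_n^{(4)}=\Omega_{n+2}\bigl(G_{n+1}\cos\frac{n\pi}4+g_{n+1}^2\sin\frac{n\pi}4\bigr)$.
\end{Corollary}
\begin{proof}
Let $N=n+2$ and $M=N-1$. The Christoffel--Darboux summation of \eqref{eq:U} gives
$$D:=U_N'V_N-U_NV_N'=\frac{U_N^2}N+\sum_{a=1}^M\frac{2U_a^2}a .$$
Expanding the determinant of order $3$, and evaluating everything at $z=0$, we get
$$W_1(U_N,V_N)=\tfrac12U_ND'-U_N'D=\sum_{a=1}^M\frac{2U_a}a\,(U_NU_a'-U_N'U_a).$$
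Put $f_a=\sum_{b\leq a}\sin(b\pi/2)/b$. Then $U_a(0)=\sigma_a$, and
$$U_a'(0)=-2S_1(a)=g_a\cos\tfrac{a\pi}4-f_a\sigma_a=g_{a-1}\cos\tfrac{a\pi}4-f_{a-1}\sigma_a.$$
Use the first expression for $a\leq M$ and the second for $a=N$. The sum becomes
$$\sigma_N\Bigl(f_Mg_M+\sum_{a=1}^M\bigl(g_a(f_a-f_{a-1})-f_a(g_a-g_{a-1})\bigr)\Bigr)-g_M^2\cos\frac{N\pi}4 .$$
By partial summation the large bracket equals $\sum_{a\leq M}(g_a+g_{a-1})(f_a-f_{a-1})$. This is $G_M$, because $g_a-g_{a-1}=1/a$ for odd $a$.
\end{proof}

\section{Congruences for the Hankel determinants}\label{sec:cong}

In this section $p$ is an odd prime, $\nu_p$ is the $p$-adic valuation, and $i=\sqrt{-1}$.

\begin{Theorem}\label{th:cong}
Let $s\geq1$ and $n=(p-1)m+d$, with $m\geq0$ and $0\leq d\leq p-1$. Put
$$w=2\sum_{j=0}^{n-1}\nu_p\Bigl(\bigl(p\lfloor j/(p-1)\rfloor\bigr)!\Bigr).$$

{\rm (a)} If $\nu_p((pm)!)<s$, then $p^{-w}H_n^{(2s)}$ is an integer. It is divisible by $p$ if and only if $H_d^{(2s-2m)}$ is.

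{\rm (b)} If $m=s<p$, then $p^{-w}H_n^{(2s)}$ is an integer. It is divisible by $p$ if and only if $p$ divides the $p$-integral rational number
\begin{equation}\label{eq:b}
\Omega_d\Bigl(\cos\frac{d\pi}4+\gamma\sin\frac{d\pi}4\Bigr),\qquad
\gamma=(-1)^{(p-1)/2}\Bigl(\frac{2^sE_{2s}}{s!^2}-1\Bigr).
\end{equation}
\end{Theorem}

\begin{proof}
Let $\cO=\mathbb Z_{(p)}[i]$, and let $\cI$ be the ring of polynomials in $\mathbb Q(i)[y]$ which map $\mathbb Z$ into $\cO$. The binomials $\binom ya$ form an $\cO$-basis of $\cI$. Two elements are congruent modulo $p\cI$ if and only if their values on $\mathbb Z$ are congruent modulo $p\cO$.

\smallskip
(1) {\it The functional.} For $q=\pm i$ define a linear functional $\Lambda_q$ on polynomials by
$$\sum_{j\geq0}\Lambda_q(y^j)\frac{t^j}{j!}=\frac1{1-qe^t}=\frac12+\frac q2\bigl(\tan(qt)+\sec(qt)\bigr).$$
Thus
\begin{equation}\label{eq:mom}
\Lambda_q(y^j)=\tfrac12\delta_{j,0}+\tfrac12q^{j+1}E_j .
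\end{equation}
Setting $e^t=1+X$ gives $\Lambda_q\binom ya=q^a/(1-q)^{a+1}$. As $1-q$ is a unit of $\cO$, we have $\Lambda_q(\cI)\subset\cO$. Further, with $\kappa_a=q^a/(1-q)^{2a+1}$,
$$\sum_{a,b}\Lambda_q\Bigl(\binom ya\binom yb\Bigr)X^aY^b=\frac1{1-q(1+X)(1+Y)}=\sum_a\kappa_aZ_a(X)Z_a(Y),$$
where $Z_a(X)=X^a\bigl(1-qX/(1-q)\bigr)^{-a-1}$ lies in $X^a+X^{a+1}\cO[[X]]$. Consequently there are polynomials $e_a$ (the Meixner polynomials), each equal to $\binom ya$ plus an $\cO$-combination of lower binomials, with
\begin{equation}\label{eq:Meixner}
\Lambda_q(e_ae_b)=\kappa_a\delta_{a,b}.
\end{equation}
Every $\kappa_a$ is a unit.

From now on $q=i^p$. The identity $(1-ie^t)^{-1}=\sum_{c=0}^{p-1}i^ce^{ct}/(1-qe^{pt})$ shows that
\begin{equation}\label{eq:split}
\Lambda_i(f)=\sum_{c=0}^{p-1}i^c\,\Lambda_q\bigl(f(c+py)\bigr)
\end{equation}
for every polynomial $f$. In particular, with $0^0=1$,
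\begin{equation}\label{eq:modp}
(1-q)\,\Lambda_i(x^j)\equiv\sum_{c=0}^{p-1}i^cc^j\pmod{p\cO}.
\end{equation}

\smallskip
(2) {\it The basis.} Consider the $n$ polynomials
$$f_{a,b}(x)=\frac{x^{s+b}}{p^aa!}\prod_{\substack{0<j<pa\\ p\nmid j}}(x-j),$$
where either $0\leq a<m$ and $0\leq b\leq p-2$, or $a=m$ and $0\leq b<d$. They are divisible by $x^s$, and their degrees are $s,s+1,\ldots,s+n-1$. Let $\Delta$ be their Gram determinant for the form $\Lambda_i(fg)$. Since $\nu_p(p^aa!)=\nu_p((pa)!)$, formula \eqref{eq:mom} shows that $\Delta$ is a unit of $\cO$ times $p^{-w}H_n^{(2s)}$.

Let $1\leq c\leq p-1$ and $x=c+py$. The factors $x-j$ with $j\equiv c\pmod p$ have product $p^aa!\binom ya$. By Wilson's theorem the other factors have product congruent to $(-1/c)^a$. Hence, in $\cI$,
\begin{equation}\label{eq:classc}
f_{a,b}(c+py)\equiv(-1)^ac^{\,s+b-a}\binom ya\pmod p.
\end{equation}
On the remaining residue class, $f_{a,b}(py)$ is divisible by $p$ whenever $s+b>\nu_p((pa)!)$. The only exception occurs in case (b), for $a=s$ and $b=0$, where
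\begin{equation}\label{eq:class0}
f_{s,0}(py)\equiv(-1)^sy^s/s!\pmod p.
\end{equation}
Thus all the $f_{a,b}(c+py)$ belong to $\cI$. By \eqref{eq:split} we get $\Delta\in\cO$, which proves the integrality statements.

\smallskip
(3) {\it Reduction modulo $p$.} Represent $f_{a,b}$ by the vector $\bigl(f_{a,b}(c+py)\bigr)_{0\leq c<p}$ in $(\cI/p\cI)^p$. By \eqref{eq:split}, $\Delta$ modulo $p$ is the Gram determinant of these vectors for the form
$$B(\varphi,\varphi')=\sum_ci^c\Lambda_q(\varphi_c\varphi'_c).$$
Let $T$ be the module of vectors whose component $c=0$ vanishes, and whose other components are combinations of $e_0,\ldots,e_{m-1}$. By \eqref{eq:classc} and Vandermonde's determinant, the vectors with $a<m$ form a basis of $T$. By \eqref{eq:Meixner}, $T$ also has an orthogonal basis whose norms $i^c\kappa_a$ are units. So the Gram determinant of the vectors with $a<m$ is a unit.

Subtract elements of $T$ from the last $d$ vectors, so that their components with $c\neq0$ become $(-1)^mc^{\,s+b-m}e_m$. They are now orthogonal to $T$. Up to a unit, $\Delta$ is therefore congruent to $\det(\Gamma_{b+b'})_{0\leq b,b'<d}$, where
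$$\Gamma_j=\kappa_m\sum_{c=1}^{p-1}i^cc^{\,2s-2m+j}+
\begin{cases}0&\text{in case (a)},\\ \delta_{j,0}\,\Lambda_q(y^{2s})/s!^2&\text{in case (b)},\end{cases}$$
by \eqref{eq:class0}. Note that $(1-q)\kappa_m=(-1/2)^m$.

In case (a) we have $s>m$. So \eqref{eq:modp} gives $\Gamma_j\equiv(-1/2)^m\Lambda_i(x^{2s-2m+j})$. By \eqref{eq:mom}, the determinant is congruent to a unit times $H_d^{(2s-2m)}$.

In case (b), we use \eqref{eq:modp}, \eqref{eq:mom} and $1/(1-q)=(1+q)/2$ to get
$$(-2)^s\Gamma_j\equiv\Lambda_i(x^j)+\delta_{j,0}\Bigl(\frac q2\,\frac{2^sE_{2s}}{s!^2}-\frac{1+q}2\Bigr)=\frac{i^{j+1}}2\,(E_j+\gamma\,\delta_{j,0}).$$
For $d\geq1$ the determinant is thus congruent to a unit times $H_d^{(0)}+\gamma H_{d-1}^{(2)}$. By \eqref{eq:Han} this is the number \eqref{eq:b}. For $d=0$ both the determinant and \eqref{eq:b} equal $1$.
\end{proof}

Part (b) brings every shift back to Han's determinants. Its force is that $\gamma$ depends on $p$ only through a sign. Define
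$$R_s=E_{2s}\,\bigl(2^sE_{2s}-s!^2\bigr)\bigl(2^{s-1}E_{2s}-s!^2\bigr).$$

\begin{Corollary}\label{cor:R}
If $s\geq1$ and $H_n^{(2s)}=0$, then every odd prime $p>s$ such that
$$ps\leq n+s<p(s+1)$$
divides $R_s$. Moreover $0<R_s\leq(2s)^{7s}$ for $s\geq2$.
\end{Corollary}
\begin{proof}
For such a prime, $n=(p-1)s+d$ with $0\leq d\leq p-1$, so $p$ divides \eqref{eq:b}. Up to a $p$-adic unit, that number is $1$, $1+\gamma$, $\gamma$ or $1-\gamma$, according to $d$ modulo $4$. Up to sign, these are among $1,\rho,\rho-1,\rho-2$, where $\rho=2^sE_{2s}/s!^2$. Hence $p\mid R_s$.

Placing the $s$ largest letters at the peaks gives $s!^2$ alternating permutations of $2s$ letters. So $s!^2\leq E_{2s}\leq(2s)!$, and the bounds follow.
\end{proof}

Observe that $R_1=0$, as it must be in view of the zeros of $H_n^{(2)}$.

\section{Proofs of Theorems \ref{th:frac} and \ref{th:zeros}}\label{sec:proofs}

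We need two results on primes. The first is due to Baker, Harman and Pintz \cite{BHP}: for every fixed $\vartheta$ with $0.525<\vartheta\leq1$, and all large $X$, the interval $(X,X+X^\vartheta]$ contains $\gg X^\vartheta/\log X$ primes. The second is due to Nagura \cite{Nagura}: for $X\geq25$ there is a prime between $X$ and $6X/5$.

\begin{proof}[Proof of Theorem \ref{th:zeros}]
Case (i) is \eqref{eq:pos}. So let $r=2s$ with $s\geq2$.

\smallskip
(ii) Write $n=2m+d$ with $0\leq m\leq\lfloor2s/3\rfloor$ and $0\leq d\leq2$. For $m\geq1$ we have $\nu_3((3m)!)<3m/2\leq s$, and for $m=0$ this valuation is $0$. Hence Theorem \ref{th:cong}(a) applies with $p=3$.

By \eqref{eq:modp} and \eqref{eq:mom}, $E_{j+2}\equiv-E_j\pmod3$ for $j\geq1$. So $E_j\equiv\pm1\pmod 3$. For $e\geq1$ it follows that
$$H_0^{(2e)}=1,\qquad H_1^{(2e)}=E_{2e},\qquad H_2^{(2e)}\equiv-E_{2e}^2-E_{2e+1}^2\equiv1$$
are all prime to $3$. Thus $H_n^{(2s)}\neq0$.

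\smallskip
(iii) Let $X=(n+s)/(s+1)$. Suppose that $H_n^{(2s)}=0$ and $X\geq C_0s^{19/9}$, where $C_0\geq 1$ is a large absolute constant. Then $X>s$ and $X^{10/19}\leq X/s$. Every prime $p$ in $(X,X+X^{10/19}]$ therefore satisfies the hypotheses of Corollary \ref{cor:R}, and divides $R_s$. As $10/19>0.525$, we obtain
$$7s\log(2s)\geq\log R_s\gg X^{10/19}\geq C_0^{10/19}s^{10/9},$$
with an absolute implied constant. If $C_0$ is large enough, this is false for all $s\geq2$. So a zero requires $n<C_0(s+1)s^{19/9}$, which proves (iii).

\smallskip
(iv) For $r=4$ we use Corollary \ref{cor:4}. If $n\equiv2\pmod4$, the bracket is $\pm g_{n+1}^2\neq0$. If $n$ is odd, it is $(\pm G_{n+1}\pm g_{n+1}^2)/\sqrt2$. This is nonzero, since $g_a$ is nondecreasing and $g_2>g_1$, so that
$$|G_{n+1}|\leq\sum_{a\leq n+1,\ a\text{ odd}}(g_a^2-g_{a-1}^2)<g_{n+1}^2.$$
If $4\mid n$, the bracket is $\pm G_{n+1}$. The $g_a$ have odd denominators, so $g_a^2-g_{a-1}^2=(2g_{a-1}+1/a)/a$ is a $2$-adic unit for odd $a$. Then $G_{n+1}$ is a sum of an odd number of $2$-adic units, and is nonzero.

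For $r=6$ we have $R_3=2^6\cdot13\cdot61\cdot113$. By Corollary \ref{cor:R}, $H_n^{(6)}\neq0$ whenever $3p\leq n+3<4p$ for a prime $p\geq5$ other than $13,61,113$. From $17$ on, two consecutive such primes have ratio at most $4/3$. This follows from Nagura's theorem, after checking $17,19,23,29$ and the pairs $(59,67)$ and $(109,127)$. Thus all $n\geq48$ are covered. After using $p=5,7,11$ and part (ii), we are left with
$$7\leq n\leq11,\qquad n=17,\qquad25\leq n\leq29,\qquad41\leq n\leq47.$$

For those with $n\not\equiv3\pmod4$, apply Theorem \ref{th:cong}(a) with $m=2$ and, in the four ranges, $p=5,7,13,17$ respectively. Then $d\not\equiv3\pmod4$, so $p\nmid H_d^{(2)}$ by \eqref{eq:Han}. For $n=7,11,43,47$ take $p=n$ and $m=d=1$; here $H_1^{(4)}=5$. For $n=27$ take $p=23$, $m=1$, $d=5$. By Corollary \ref{cor:4}, $H_5^{(4)}$ is a $23$-adic unit times
$$G_6+g_6^2=\frac{119}{225}+\Bigl(\frac{43}{15}\Bigr)^2=\frac{2^4\cdot41}{75},$$
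so it is prime to $23$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:frac}]
By Theorem \ref{th:H}, $k_j$ is the number of consecutive zeros which follow $H_{n_j}^{(r)}$. For odd $r$ there are no zeros. For even $r$, two consecutive zeros $H_n^{(r)}=H_{n+1}^{(r)}=0$ would give $H_n^{(r+1)}=0$ by \eqref{eq:DJ}, contrary to \eqref{eq:pos}. So $k_j\leq1$. Since $n_j\geq j$, the other assertions follow from \eqref{eq:Han} and Theorem \ref{th:zeros}.
\end{proof}

\section{The asymptotic behavior of the determinants}\label{sec:asym}

We prove Theorem \ref{th:asym} by inserting the asymptotics of $U_N$ and $V_N$ into Theorem \ref{th:centered}. For $|z|\leq1/4$ put
\begin{gather*}
A_N(z)=e^{-\pi z/4-z/(2N)}\Bigl(\frac{\sinh\pi z}{\pi z}\Bigr)^{1/2},\qquad
\psi(z)=\frac z2\log2+\frac1{2i}\log\frac{\Gamma(1-iz)}{\Gamma(1+iz)},\\
\Theta_N(z)=\frac{N\pi}4+z\log N+\psi(z)+\frac{z^2}{2N}.
\end{gather*}
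The branches are fixed by $A_N(0)=1$ and $\psi(0)=0$. It will be essential that $\psi$ is odd.

\begin{Lemma}\label{lem:Darboux}
Uniformly for $|z|\leq1/4$,
$$\frac{U_N}{A_N}=\sin\Theta_N+O(N^{-7/4}),\qquad
\frac{V_N}{A_N}=\Bigl(1+\frac zN\Bigr)\cos\Theta_N+O(N^{-7/4}).$$
\end{Lemma}
\begin{proof}
By the maximum principle we may assume $|z|=1/4$. Let $\omega=e^{i\pi/4}$. The recurrence \eqref{eq:U} says that $\Phi(t)=1-2z\sum_{N\geq1}U_Nt^N/N$ satisfies $(1-\sqrt2\,t+t^2)\Phi'=-\sqrt2\,z\Phi$. Hence
$$\Phi(t)=\Bigl(\frac{1-\bar\omega t}{1-\omega t}\Bigr)^{iz}.$$
Put $a=iz$ and $\tau=1-\omega t$. Near $t=\bar\omega$,
$$\Phi(t)=(1+i)^a\tau^{-a}\Bigl(1-\frac{(1+i)a}2\tau+O(\tau^2)\Bigr).$$
We apply singularity analysis \cite[Chapter VI]{FS}, which is uniform for $z$ on our circle. This singularity contributes to $[t^N]\Phi$ the amount
$$\omega^N(1+i)^a\frac{N^{a-1}}{\Gamma(a)}\Bigl(1+\frac{a(a-1)}{2N}-\frac{(1+i)a(a-1)}{2N}+O(N^{-2})\Bigr).$$
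The last bracket is $\exp\bigl((iz^2-z)/(2N)\bigr)+O(N^{-2})$. Multiply by $-N/(2z)$, and use $\Gamma(1+iz)\Gamma(1-iz)=\pi z/\sinh\pi z$. The result is $A_Ne^{i\Theta_N}/(2i)+O(N^{-7/4})$. The contribution of $t=\omega$ is obtained by changing $i$ into $-i$. This proves the first estimate.

The second follows from the first, because
$$A_{N\pm1}=A_N\bigl(1+O(N^{-2})\bigr),\qquad\Theta_{N\pm1}=\Theta_N\pm\Bigl(\frac\pi4+\frac zN\Bigr)+O(N^{-2}),$$
while $e^{\pm i\Theta_N}=O(N^{1/4})$ and $\sqrt2\sin(\pi/4+z/N)=1+z/N+O(N^{-2})$.
\end{proof}

Fix $k=s-1\geq1$. For a power series $\Theta(z)$ and a number $\varepsilon$, let
$$\cW(\Theta,\varepsilon)=W_k\bigl(\sin\Theta,\,(1+\varepsilon z)\cos\Theta\bigr).$$
This is an entire function of $\varepsilon$ and of the first $2k+1$ coefficients of $\Theta$.

\begin{Lemma}\label{lem:model}
{\rm (a)} For every $\theta$ we have $\cW(\theta+z,0)=c_s\sin(\theta-k\pi/2)$.

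{\rm (b)} If $\theta\equiv k\pi/2\pmod\pi$, then $\cW(\theta+\Psi,0)=0$ for every odd series $\Psi$, and
$$\frac{\partial\cW}{\partial\varepsilon}(\theta+z,0)=\binom s2c_s\cos(\theta-k\pi/2).$$
\end{Lemma}
\begin{proof}
Let $\beta_j(z)$ be $z^{j+1}$ times the spherical Bessel function of order $j$. By \cite[\S\S10.49, 10.53]{DLMF},
\begin{align}
\beta_j&=\frac{z^{2j+1}}{(2j+1)!!}+O(z^{2j+3}),\label{eq:B1}\\
\beta_j&=z^j\sin\Bigl(z-\frac{j\pi}2\Bigr)+\binom{j+1}2z^{j-1}\cos\Bigl(z-\frac{j\pi}2\Bigr)+\cdots,\label{eq:B2}
\end{align}
where the dots stand for a combination of the $z^a\sin z$ and $z^a\cos z$ with $0\leq a\leq j-2$. Write $f=\sin(\theta+z)$ and $g=\cos(\theta+z)$.

(a) By \eqref{eq:B2}, the pair $(z^jf,z^jg)$ is obtained from $(\beta_j,\beta_j')$ by a rotation, modulo the pairs of smaller index. In the same sense $z^kf$ equals $\sin(\theta+k\pi/2)\beta_k'+\cos(\theta+k\pi/2)\beta_k$. By \eqref{eq:B1}, the series $\beta_0',\beta_0,\beta_1',\beta_1,\ldots$ vanish to the orders $0,1,2,3,\ldots$ Therefore, with $(-1)!!=1$,
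$$W_k(f,g)=(-1)^k\,\frac{\sin(\theta+k\pi/2)}{(2k-1)!!}\prod_{j=0}^{k-1}\frac1{(2j-1)!!\,(2j+1)!!}=c_s\sin\Bigl(\theta-\frac{k\pi}2\Bigr).$$

(b) One of $\sin(\theta+\Psi)$ and $\cos(\theta+\Psi)$ is even and the other is odd. Moreover $z^k\sin(\theta+\Psi)$ is odd. So $k+1$ rows of the determinant come from odd series. There are only $k$ odd exponents up to $2k$, and the determinant vanishes.

Next, differentiate row by row with respect to $\varepsilon$. All terms but one have two equal rows, so that
$$\frac{\partial\cW}{\partial\varepsilon}(\theta+z,0)=W(f,g,\ldots,z^{k-1}f,\ z^kg,\ z^kf).$$
For our $\theta$, formula \eqref{eq:B2} reads $\pm\beta_k=z^kf+\binom{k+1}2z^{k-1}g+\cdots$, and $\beta_k=O(z^{2k+1})$. We may thus replace the last row by $-\binom{k+1}2z^{k-1}g$. After exchanging the last two rows, we get
$$\binom s2W(f,g,\ldots,z^{k-1}f,z^{k-1}g,z^kg)=\binom s2W_k(g,-f).$$
Now apply (a) with $\theta+\pi/2$.
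\end{proof}

\begin{proof}[Proof of Theorem \ref{th:asym}]
For $s=0,1$, formula \eqref{eq:even} follows from \eqref{eq:Han}. Let $s\geq2$, and put
$$N=n+s,\qquad\lambda=\log N,\qquad\theta=\frac{N\pi}4,\qquad\varepsilon=\frac1{N\lambda}.$$
In Theorem \ref{th:centered}, divide $U_N$ and $V_N$ by $A_N$, which does not change $W_k$. Then substitute $z/\lambda$ for $z$ in these two quotients. This divides $W_k$ by $\lambda^{k(2k+1)-k^2}=\lambda^{s(s-1)}$. For $|z|\leq1$ and large $N$,
$$\Theta_N(z/\lambda)=\theta+\Psi(z)+O(\varepsilon/\lambda),$$
where $\Psi(z)=z+\psi(z/\lambda)$ is odd and equals $z+O(1/\lambda)$. Lemma \ref{lem:Darboux} and Cauchy's estimates give
\begin{equation}\label{eq:red}
\frac{H_n^{(2s)}}{\Omega_N\,\lambda^{s(s-1)}}=\cW(\theta+\Psi,\varepsilon)+O(\varepsilon/\lambda).
\end{equation}

Suppose first that $\theta\not\equiv k\pi/2\pmod\pi$. Then $|\sin(\theta-k\pi/2)|\geq1/\sqrt2$. By Lemma \ref{lem:model}(a), the right-hand side of \eqref{eq:red} is $c_s\sin(\theta-k\pi/2)+O(1/\lambda)$.

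Suppose now that $\theta\equiv k\pi/2\pmod\pi$. Then $\cW(\theta+\Psi,0)=0$ exactly, by Lemma \ref{lem:model}(b). The right-hand side of \eqref{eq:red} is therefore
$$\varepsilon\,\frac{\partial\cW}{\partial\varepsilon}(\theta+\Psi,0)+O(\varepsilon/\lambda)
=\varepsilon\binom s2c_s\cos\Bigl(\theta-\frac{k\pi}2\Bigr)+O(\varepsilon/\lambda).$$

In both cases it equals $c_s\sin\bigl(\theta-k\pi/2+\binom s2\varepsilon\bigr)\bigl(1+O(1/\lambda)\bigr)$. As $\theta-k\pi/2=(n-s)\pi/4+\pi/2$, this proves \eqref{eq:even}, and the signs follow.

Finally, insert \eqref{eq:even} into \eqref{eq:DJ} with $r=2s$. For $\alpha=(n-s)\pi/4$ we have
$$\cos\alpha\cos\Bigl(\alpha-\frac\pi4\Bigr)-\cos\Bigl(\alpha+\frac\pi4\Bigr)\cos\Bigl(\alpha-\frac\pi2\Bigr)=\frac1{\sqrt2},$$
and $\Omega_N\Omega_{N+1}=\sqrt2\,K_N^2$. Hence
$$\bigl(H_n^{(2s+1)}\bigr)^2=c_sc_{s+1}K_{n+s}^2(\log n)^{2s^2}\bigl(1+O(1/\log n)\bigr).$$
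Together with \eqref{eq:pos}, this gives \eqref{eq:odd}.
\end{proof}

\section{A conjecture on the remaining determinants}\label{sec:conj}

Our results suggest that Han has already found all the zeros of the table.

\begin{Conjecture}
We have $H_n^{(r)}=0$ if and only if $r=0$ and $n\equiv2\pmod4$, or $r=2$ and $n\equiv3\pmod4$. Equivalently, $F_r(x)$ has a $J$-fraction for every $r\neq0,2$.
\end{Conjecture}

We have not been able to prove this in full. By Theorem \ref{th:zeros}, a counterexample must have $r$ even, $r\geq8$, and
$$2\lfloor r/3\rfloor+2<n<Cr^{28/9}.$$
For a given $r$, Corollary \ref{cor:R} and any explicit form of the prime number theorem reduce the conjecture to a finite verification.

Better results on primes in short intervals lower the exponent $28/9$. The same proof gives $37/12+\epsilon$ with the estimate in the preprint of Li \cite{Li}, and $3+\epsilon$ under the Riemann hypothesis. They cannot close the gap, however: when $n+s<s(s+1)$, the interval in which Corollary \ref{cor:R} looks for a prime has length less than $1$.

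\end{document}
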